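\documentclass[a4paper,11pt,fleqn]{amsart}
\usepackage[numbers]{natbib}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Var}{\mathbb{V}ar}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\toi}{\to\infty}
\newcommand{\de}{\stackrel{d}{=}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\prob}[1]{\pp\left(#1\right)}
\newcommand{\rv}{\mathscr{RV}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Scaling limits of Gaussian queues]{Gaussian queues in light and heavy traffic:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_X^{(c)}$ be the stationary buffer content of a fluid queue with drain rate $c$, whose input $X$ is a continuous centered Gaussian process with stationary increments and standard deviation function $\sigma$. We determine exactly when $Q_X^{(c)}$ has a scaling limit. In light traffic ($c\toi$), $Q_X^{(c)}(0)/b(c)$ has a non-degenerate weak limit for some function $b$ if and only if $\sigma$ varies regularly at zero with an index in $(0,1)$. In heavy traffic ($c\to0$) the same is true with regular variation at infinity, apart from the trivial case of bounded input. Under these conditions alone, the whole rescaled process converges in $C[0,\infty)$ to a queue fed by fractional Brownian motion. We also determine when the moments converge.
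\end{abstract}

\maketitle

\section{Introduction}
Queues with Gaussian input are a standard model for aggregated network traffic \cite{Mandjes07,Norros94}. Their stationary distribution is rarely explicit, so one looks for approximations in limiting regimes. This line of work goes back to Kingman's exponential approximation for the single-server queue \cite{Kingman61}; see \cite{KBZ,SW} for random walk and L\'evy input.

Throughout, $X\equiv\{X(t):t\in\rr\}$ is a centered Gaussian process with stationary increments, continuous paths, $X(0)=0$ and variance function $\sigma^2\not\equiv0$. For a drain rate $c>0$, the {\it stationary workload process} is
\[
Q_X^{(c)}(t)=\sup_{-\infty<s\le t}\left(X(t)-X(s)-c(t-s)\right),\qquad t\ge0.
\]
We are interested in {\it heavy traffic}, $c\to0$, and in {\it light traffic}, $c\toi$.

D\k{e}bicki, Kosi\'nski and Mandjes \cite{DKM}, extending \cite{DM04} and building on \cite{Dieker05}, proved that if $c\delta(c)=\sigma(\delta(c))$, then
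\begin{equation}\label{eq:main}
\frac{Q_X^{(c)}(\delta(c)\cdot)}{\sigma(\delta(c))}\dto Q_{B_H}^{(1)}(\cdot)\quad\text{in }C[0,\infty),
\end{equation}
where $B_H$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$. In heavy traffic they assume that $\sigma$ varies regularly at infinity with index $H$, and that $\sigma^2(t)|\log t|^{1+\varepsilon}$ has a finite limit at zero for some $\varepsilon>0$. In light traffic they assume that $\sigma$ varies regularly at zero with index $H$, and also at infinity with an index in $(0,1)$. Kriukov, D\k{e}bicki and Mandjes \cite{KDM} extended \eqref{eq:main} to tree networks. In their work the second assumption is a power bound: $\sigma(t)=O(t^\beta)$ at zero with $\beta>0$ in heavy traffic, and at infinity with $\beta<1$ in light traffic. All these conditions are sufficient ones, and we are not aware of an earlier converse.

\medskip

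The present paper has three contributions. The main one is that regular variation is {\it necessary}, even for a much weaker conclusion than \eqref{eq:main}. Suppose that the single random variable $Q_X^{(c)}(0)$, divided by an arbitrary function of $c$, has any non-degenerate limit. Then $\sigma$ varies regularly with an index in $(0,1)$, unless $c\to0$ and $X$ has bounded paths. This resembles Lamperti's theorem \cite{Lamperti62}, but that theorem starts from the convergence of a rescaled process, whereas here only one marginal of a non-linear functional of $X$ is available.

Secondly, regular variation at the relevant end is {\it sufficient} by itself. The second assumption of \cite{DKM,KDM} can be dropped in both regimes, also in the multi-rate setting that underlies the network results. Thirdly, all moments converge in heavy traffic, while in light traffic they converge if and only if $\sigma(t)=O(t/\sqrt{\log t})$ as $t\toi$.

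For sufficiency we keep the scaling and the truncation scheme of \cite{DKM}, and replace the entropy bounds by a doubling inequality and the maximal ergodic theorem. A maximal inequality plays a similar role for random walks in \cite{SW}. For necessity we use Gaussian isoperimetry to squeeze the quantiles of the workload between two expressions in the Legendre-type transform $\sup_t(\sigma(t)-ct)$. The link between workload tails and such a transform is familiar from large deviations \cite{DO95}, and Mandjes and van de Meent \cite{MvdM} inverted it to estimate $\sigma$ from buffer measurements. Our proof turns this link into a Tauberian argument, and rules out the boundary indices $0$ and $1$ separately.

Section \ref{s.prel} collects notation and known tools. The results are stated in Section \ref{s.main} and proved in Section \ref{s.proofs}.

\section{Preliminaries}\label{s.prel}
We write $\Phi$ for the standard normal distribution function, and $f\sim g$ if $f/g\to1$. A random variable is {\it non-degenerate} if it is a.s.\ finite and not a.s.\ constant. For $t_*\in\{0,\infty\}$, we write $f\in\rv_{t_*}(\rho)$ if $f$ is measurable, positive near $t_*$, and $f(xt)/f(t)\to x^\rho$ as $t\to t_*$ for all $x>0$. If $\rho=0$, then $f$ is {\it slowly varying}. For $f\in\rv_{t_*}(\rho)$ and $\epsilon>0$, Potter's bound \cite[Thm.\ 1.5.6]{BGT} states that
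\[
f(y)/f(x)\le2\max\{(y/x)^{\rho-\epsilon},(y/x)^{\rho+\epsilon}\}\quad\text{for all $x,y$ near $t_*$}.
\]
If $\rho>0$ and $f$ is continuous on $[0,\infty)$, then $\sup_{[0,t]}f\sim f(t)$ as $t\to t_*$ \cite[Thm.\ 1.5.3]{BGT}.

\subsection{Spaces of continuous functions}
The spaces $C(\rr)$ and $C[0,\infty)$ carry the topology of locally uniform convergence. By \cite[Thms.\ 7.3 and 7.4]{Billingsley99}, a sequence of continuous processes $Y_n$ with stationary increments and $Y_n(0)=0$ is tight in $C(\rr)$ if, for every $\eta>0$,
\begin{equation}\label{eq:tight}
\lim_{\zeta\to0}\limsup_{n\toi}\frac1\zeta\,\prob{\sup_{0\le t\le\zeta}|Y_n(t)|\ge\eta}=0.
\end{equation}

\subsection{Fluid Queues}
The processes $-X$ and $X(-\,\cdot)$ have the same law as $X$. Hence
\[
Q_X^{(c)}(0)\de M(c):=\sup_{t\ge0}(X(t)-ct).
\]
The function $\sigma$ is even and continuous, and $|\sigma(t)-\sigma(s)|\le\sigma(t-s)$. We use the following conditions on $X$:
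\begin{itemize}
\item[{\bf RV}$_\infty${\bf :}] $\sigma\in\rv_\infty(\alpha)$ for some $\alpha\in(0,1)$;
\item[{\bf RV}$_0${\bf :}] $\sigma\in\rv_0(\lambda)$ for some $\lambda\in(0,1)$;
\item[{\bf B:}] $\sup_{t\in\rr}|X(t)|<\infty$ a.s.
\end{itemize}

\begin{rem}
Stability is not assumed. A path of $Q_X^{(c)}$ is either finite and continuous, or identically $+\infty$. A statement of weak convergence to a finite limit is understood to include that the probability of the second case tends to zero. Under {\bf RV}$_\infty$ this probability is zero for every $c$, by Lemma \ref{lem:m} below.
\end{rem}

\subsection{Gaussian and maximal inequalities}
Part (a) of the next proposition is the Gaussian isoperimetric inequality \cite{Borell75,ST78}. Part (b) consists of the Poincar\'e and concentration inequalities, see \cite[Chs.\ 3 and 5]{BLM}. Part (c) is the maximal ergodic theorem, see \cite[\S1.2]{Krengel85}.

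\begin{prop}\label{prop:tools}
\begin{itemize}
\item[(a)] Let $G$ be a standard normal vector in $\rr^n$, let $A\subset\rr^n$ be closed, and let $A_w$ be its closed Euclidean $w$-neighbourhood. If $\pp(G\in A)\ge\Phi(z)$, then $\pp(G\in A_w)\ge\Phi(z+w)$.
\item[(b)] Let $Y$ be a continuous Gaussian process on a compact interval, not necessarily centered, with $\Var Y(t)\le v^2$. Then $\sup Y$ is integrable, $\Var(\sup Y)\le v^2$, and $\pp(\sup Y\ge\ee\sup Y+x)\le e^{-x^2/(2v^2)}$ for $x>0$.
\item[(c)] If $S_0,S_1,\ldots$ is a stationary sequence of non-negative random variables, then $\pp(\sup_{n\ge1}n^{-1}\sum_{k<n}S_k>x)\le\ee S_0/x$ for $x>0$.
\end{itemize}
\end{prop}

\section{Main Results}\label{s.main}
Put $(c_*,t_*)=(0,\infty)$ in heavy traffic and $(c_*,t_*)=(\infty,0)$ in light traffic. Under {\bf RV}$_{t_*}$, the continuous function $\sigma(t)/t$ tends to $c_*$ as $t\to t_*$. For $c$ near $c_*$ we can therefore choose $\delta(c)>0$ such that
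\begin{equation}\label{eq:delta}
c\delta(c)=\sigma(\delta(c)),\qquad\delta(c)\to t_*\ \text{ as }c\to c_*.
\end{equation}
For the statements on moments we fix $T\ge0$ and set
\[
Z^{(c)}:=\sup_{0\le t\le T}\frac{Q_X^{(c)}(\delta(c)t)}{\sigma(\delta(c))},\qquad
Z_H:=\sup_{0\le t\le T}Q_{B_H}^{(1)}(t).
\]

\subsection{Heavy-traffic Regime}
If {\bf B} holds, then $M(c)$ increases to the non-degenerate variable $\sup_{t\ge0}X(t)$ as $c\to0$, and no scaling is needed. All other inputs are covered by the following theorem.

\begin{theorem}\label{th:HT}
Suppose that {\bf B} does not hold, and let $c\to0$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ satisfies {\bf RV}$_\infty$;
\item[(ii)] for some positive functions $a$ and $b$, $Q_X^{(c)}(a(c)\cdot)/b(c)$ converges weakly in $C[0,\infty)$ to a process whose value at $0$ is non-degenerate;
\item[(iii)] for some positive function $b$, $Q_X^{(c)}(0)/b(c)$ converges weakly to a non-degenerate random variable.
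\end{itemize}
In that case \eqref{eq:main} holds with $H=\alpha$, and every $b$ as in {\rm(iii)} is asymptotic to a constant multiple of $\sigma(\delta(c))$.
\end{theorem}

Condition {\bf RV}$_\infty$ makes $\sigma$ unbounded and so excludes {\bf B}. Thus it implies \eqref{eq:main} with no further assumption. It also gives convergence of moments.

\begin{prop}\label{prop:momHT}
Under {\bf RV}$_\infty$, for all $\theta>0$ and $0<p<2(1-\alpha)$,
\[
\ee\exp\left(\theta(Z^{(c)})^p\right)\to\ee\exp\left(\theta Z_\alpha^p\right)<\infty\quad\text{as }c\to0.
\]
In particular, all moments of $Z^{(c)}$ converge to those of $Z_\alpha$.
\end{prop}

\begin{rem}
The range of $p$ is optimal. Indeed, $\pp(Z_\alpha>u)\ge\pp(B_\alpha(u)>2u)=\Phi(-2u^{1-\alpha})$, so the limit is infinite for $p=2(1-\alpha)$ and large $\theta$.

For an input that is not covered by \cite{DKM,KDM}, take independent standard normal variables $\xi_k,\eta_k$, independent of $B_{1/2}$, put $\omega_k=\exp(e^k)$, and let
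\[
X(t)=B_{1/2}(t)+\sum_{k\ge1}k^{-2}\left(\xi_k(\cos\omega_kt-1)+\eta_k\sin\omega_kt\right).
\]
The paths are continuous and $\sigma^2(t)\sim t$ at infinity. On the other hand $\sigma^2(\pi/\omega_k)\ge4k^{-4}$, so $\sigma^2(t)|\log t|$ is unbounded near zero.
\end{rem}

\subsection{Light-traffic Regime}
In this regime there is no exceptional case.

\begin{theorem}\label{th:LT}
Let $c\toi$. Each of the statements {\rm(ii)} and {\rm(iii)} of Theorem \ref{th:HT} is equivalent to {\bf RV}$_0$. In that case \eqref{eq:main} holds with $H=\lambda$, and every $b$ as in {\rm(iii)} is asymptotic to a constant multiple of $\sigma(\delta(c))$.
\end{theorem}

The behaviour of $\sigma$ at infinity plays no role in Theorem \ref{th:LT}, but it decides whether the moments converge.

\begin{prop}\label{prop:momLT}
Assume {\bf RV}$_0$. If $\sigma(t)=O(t/\sqrt{\log t})$ as $t\toi$, then $\ee(Z^{(c)})^p\to\ee Z_\lambda^p<\infty$ as $c\toi$, for every $p>0$. Otherwise $\ee(Q_X^{(c)}(0))^p=\infty$ for all $c,p>0$.
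\end{prop}

\begin{rem}
For integrated stationary input, $\sigma\in\rv_0(1)$. It was known that \eqref{eq:main} then fails in light traffic, see \cite[Thm.\ 4.1]{DM04} and \cite[Remark 3]{DKM}. Theorem \ref{th:LT} shows that no other scaling gives a non-degenerate limit, for this or any other input with index $0$ or $1$. We do not consider normalizations that involve a centering.
\end{rem}

\subsection{Both Regimes}
The next two statements hold as $c\to c_*$ in either regime. The first identifies the Gaussian inputs for which Kingman's approximation is valid.

\begin{cor}\label{cor:exp}
There is a function $b$ such that $Q_X^{(c)}(0)/b(c)$ has an exponential limit law if and only if $\sigma^2\in\rv_{t_*}(1)$.
\end{cor}

The workloads in the networks of \cite{KDM} are linear combinations of processes $Q_X^{(c)}$ with a common input and different rates. Joint convergence of such processes, and their decoupling across separated scales, were established in \cite{KDM} under the power bounds quoted in the introduction. Those bounds are not needed.

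\begin{prop}\label{prop:joint}
Assume {\bf RV}$_{t_*}$ with index $H$. Let $c_1,\ldots,c_n\to c_*$ with $c_i/c_j\to0$ for $i<j$. Let finitely many rates $c_{ik}$ satisfy $c_{ik}/c_i\to r_{ik}\in(0,\infty)$. Then, jointly in $i$ and $k$,
\[
\frac{Q_X^{(c_{ik})}(\delta(c_i)\cdot)}{\sigma(\delta(c_i))}\dto Q_{B_H^i}^{(r_{ik})}(\cdot)\quad\text{in }C[0,\infty),
\]
where $B_H^1,\ldots,B_H^n$ are independent copies of $B_H$.
\end{prop}

\section{Proofs}\label{s.proofs}
The two regimes are treated together, and we begin with three lemmas. For $T>0$ let
\[
S(T):=\sup_{0\le t\le T}X(t),\qquad m(T):=\ee S(T),\qquad\bs(T):=\sup_{0\le t\le T}\sigma(t).
\]
The function $m$ is finite and non-decreasing, and $m(0+)=0$ by dominated convergence. Since $\sigma\not\equiv0$ is subadditive and $S(T)\ge X(t)^+$ for $0\le t\le T$,
\begin{equation}\label{eq:sm}
0<\bs(T)\le\sqrt{2\pi}\,m(T).
\end{equation}

\begin{lem}\label{lem:m}
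For all $T,x>0$,
\begin{equation}\label{eq:double}
m(2T)\le m(T)+\bs(T),
\end{equation}
\begin{equation}\label{eq:max}
\prob{\sup_{t\ge T}\frac{X(t)}{t}>x}\le\frac{2m(T)}{Tx}.
\end{equation}
Under {\bf RV}$_{t_*}$, we have $m(T)=O(\sigma(T))$ as $T\to t_*$.
\end{lem}

\begin{proof}
Let $A_1$ and $A_2$ be the suprema of $X(t)-X(T)$ over $[0,T]$ and $[T,2T]$. Both have mean $m(T)$ and, by Proposition \ref{prop:tools}(b), variance at most $\bs^2(T)$. Hence $m(2T)=\ee\max\{A_1,A_2\}=m(T)+\frac12\ee|A_1-A_2|\le m(T)+\bs(T)$.

The sequence $S_k:=\sup_{0\le s\le T}(X(kT+s)-X(kT))$, $k\ge0$, is stationary and non-negative, with mean $m(T)$. If $nT\le t\le(n+1)T$ and $n\ge1$, then $X(t)\le S_0+\dots+S_n$ and $t\ge(n+1)T/2$. So \eqref{eq:max} follows from Proposition \ref{prop:tools}(c).

Under {\bf RV}$_{t_*}$ we have $\bs\sim\sigma$, so there is a $\rho<1$ with $\bs(T/2)\le\rho\bs(T)$ for $T$ near $t_*$. By \eqref{eq:double},
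\[
m(T)\le m(2^{-k}T)+\sum_{j=1}^k\bs(2^{-j}T).
\]
If $t_*=0$, let $k\toi$ to get $m(T)\le\bs(T)/(1-\rho)$. If $t_*=\infty$, fix a large $t_0$ and take the least $k$ with $2^{-k}T<t_0$. This gives $m(T)\le m(t_0)+\bs(T)/(1-\rho)$, and $\sigma(T)\toi$.
\end{proof}

For $c>0$ and $z\in\rr$ define, with values in $[0,\infty]$,
\[
\sigma^*(c):=\sup_{t\ge0}(\sigma(t)-ct),\qquad q(z,c):=\inf\{u:\pp(M(c)\le u)\ge\Phi(z)\}.
\]
The function $\sigma^*$ is convex and non-increasing.

\begin{lem}\label{lem:q}
For all $c,c',w>0$ and $z\in\rr$,
\begin{equation}\label{eq:q}
q(w,c)\ge w\,\sigma^*(c/w),\qquad q(z+w,c+c')\le q(z,c)+w\,\sigma^*(c'/w).
\end{equation}
\end{lem}

\begin{proof}
For each $t\ge0$, $M(c)$ dominates $X(t)-ct$, whose $\Phi(w)$-quantile is $w\sigma(t)-ct$. This gives the first inequality.

For the second we may assume that $u:=q(z,c)$ is finite. Given $t_1,\ldots,t_n\ge0$, represent $X(t_i)$ as $\langle a_i,G\rangle$, with $G$ standard normal in $\rr^n$ and $|a_i|=\sigma(t_i)$. The set $A=\{g:\langle a_i,g\rangle\le u+ct_i\text{ for all }i\}$ satisfies $\pp(G\in A)\ge\Phi(z)$. For $g\in A_w$ and all $i$,
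\[
\langle a_i,g\rangle\le u+ct_i+w\sigma(t_i)\le u+w\sigma^*(c'/w)+(c+c')t_i.
\]
Apply Proposition \ref{prop:tools}(a), and let $\{t_i\}$ increase to a dense subset of $[0,\infty)$.
\end{proof}

The last lemma will exclude the index $0$. Its proof uses dyadic frequency blocks, in the spirit of the Paley--Zygmund necessary condition for boundedness of random Fourier series, see \cite{Kahane85}.

\begin{lem}\label{lem:slow}
Suppose that $m$ is slowly varying at $t_*$. If $t_*=\infty$, suppose also that $m$ is unbounded. Then $\bs(t)/m(t)\to0$ as $t\to t_*$.
\end{lem}

\begin{proof}
By the spectral representation \cite[Ch.\ XI, \S11]{Doob53},
\[
\sigma^2(t)=at^2+\int_{(0,\infty)}(1-\cos t\xi)\,\mu({\rm d}\xi)
\]
for some $a\ge0$ and some measure $\mu$ that integrates $\min\{1,\xi^2\}$. For $j\in\mathbb Z$ put $\mu_j:=\mu([2^{-j},2^{1-j}))$ and $D_j:=m(2^{j+1})-m(2^{j-5})$. We first show that
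\begin{equation}\label{eq:block}
\sqrt{\mu_j}\le8D_j.
\end{equation}
Let $T=2^j$. We may write $X=X_1+X_2$, with independent centered Gaussian processes with stationary increments, where the spectral measure of $X_2$ is the restriction of $\mu$ to $[1/T,2/T)$. Then $X_2$ has smooth paths, so $X_1$ is continuous, and
\[
\Var X_2(T)\ge(1-\cos1)\mu_j,\qquad\Var X_2'(t)\le2\mu_j/T^2.
\]
Thus $I(t):=\int_t^{t+T/32}|X_2'(s)|\,{\rm d}s$ has mean at most $\sqrt{2\mu_j}/32$. Let $\vartheta=T$ if $X_2(T)>0$, and $\vartheta=0$ otherwise. Then
\[
S(2T)\ge X_2(T)^+-I(0)-I(T)+\sup_{0\le s\le T/32}X_1(\vartheta+s).
\]
Since $\vartheta$ is independent of $X_1$, the last term has mean $\ee\sup_{[0,T/32]}X_1$, which is at least $m(T/32)-\ee I(0)$. Therefore
\[
D_j\ge\left(\sqrt{\frac{1-\cos1}{2\pi}}-\frac{3\sqrt2}{32}\right)\sqrt{\mu_j}\ge\frac{\sqrt{\mu_j}}8,
\]
which is \eqref{eq:block}.

Now let $2^n\to t_*$. Slow variation gives $D_j=o(m(2^j))$ as $2^j\to t_*$, and hence $\max_{j\le n}D_j=o(m(2^n))$. For $t_*=\infty$ we use here that $m$ is unbounded, to deal with the indices $j$ below a fixed level. By telescoping, $\sum_{j\le n}D_j\le6m(2^{n+1})$. So \eqref{eq:block} yields
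\[
\mu([2^{-n},\infty))\le64\sum_{j\le n}D_j^2=o(m^2(2^n)).
\]
Fix $\epsilon\in(0,1)$. For $0\le t\le\epsilon2^n$ and $\xi<2^{-n}$ we have $1-\cos t\xi\le2\epsilon^2(1-\cos2^n\xi)$. Together with \eqref{eq:sm}, this gives
\[
\bs^2(\epsilon2^n)\le2\mu([2^{-n},\infty))+2\epsilon^2\sigma^2(2^n)\le(4\pi\epsilon^2+o(1))\,m^2(2^n).
\]
As $m(t)\sim m(2^n)$ uniformly for $\epsilon2^{n-1}\le t\le\epsilon2^n$, we obtain $\limsup\bs^2(t)/m^2(t)\le4\pi\epsilon^2$. Let $\epsilon\to0$.
\end{proof}

Under {\bf RV}$_{t_*}$ we write $\delta=\delta(c)$ and $X^{(c)}(t):=X(\delta t)/\sigma(\delta)$. By \eqref{eq:delta},
\begin{equation}\label{eq:scale}
Q_X^{(rc)}(\delta\,\cdot)/\sigma(\delta)=Q_{X^{(c)}}^{(r)}(\cdot),\qquad r>0.
\end{equation}

\begin{proof}[{\bf Proof of Proposition \ref{prop:joint}}]
We first prove joint convergence of the inputs, and then pass to the queues.

\step{Step 1: Convergence of one input.}
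The covariance function of $X^{(c)}$ converges to that of $B_H$ by regular variation. By Lemma \ref{lem:m} there is a constant $K$ such that, for every $\zeta>0$,
\begin{equation}\label{eq:K}
\limsup_{c\to c_*}\frac{m(\zeta\delta)}{\sigma(\delta)}\le K\zeta^H,\qquad\lim_{c\to c_*}\frac{\bs(\zeta\delta)}{\sigma(\delta)}=\zeta^H.
\end{equation}
If $K\zeta^H<\eta/2$, then Proposition \ref{prop:tools}(b) gives
\[
\limsup_{c\to c_*}\prob{\sup_{0\le t\le\zeta}|X^{(c)}(t)|\ge\eta}\le2\exp\left(-\frac{\eta^2}{8\zeta^{2H}}\right).
\]
So \eqref{eq:tight} holds, and $X^{(c)}\dto B_H$ in $C(\rr)$.

\step{Step 2: Independence of separated scales.}
Let $i<j$. Potter's bound for $\sigma(t)/t$, whose index is negative, shows that $\delta(c_j)/\delta(c_i)\to0$. Fix $s,t\ne0$, and put $x=\delta(c_j)t$ and $y=\delta(c_i)s$. By stationarity of the increments,
\[
\ee X(x)X(y)=\ee\left(X(kx+x)-X(kx)\right)\left(X(kx+y)-X(kx)\right).
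\]
The last factor differs from $X(y)$ by at most $2\sigma(kx)$ in $L^2$. Averaging over $k=0,\ldots,N-1$, we find
\[
\frac{|\ee X(x)X(y)|}{\sigma(x)\sigma(y)}\le\frac{\sigma(Nx)}{N\sigma(x)}+\frac{2\bs(N|x|)}{\sigma(y)}\to N^{H-1}.
\]
As $N$ is arbitrary, the cross-covariances vanish in the limit. Hence $(X^{(c_i)})_{i\le n}\dto(B_H^i)_{i\le n}$ in $C(\rr)^n$.

\step{Step 3: Truncation.}
For $L>0$, the map
\[
\Gamma_L(f,r)(t):=\sup_{-L\le s\le t}(f(t)-f(s)-r(t-s))
\]
is continuous from $C(\rr)\times(0,\infty)$ to $C[0,\infty)$. If $f(0)=0$ and $-f(-u)\le ru$ for all $u\ge L$, then $\Gamma_L(f,r)=Q_f^{(r)}$, because no $s\le-L$ does better than $s=0$. By \eqref{eq:max},
\[
\prob{\Gamma_L(X^{(c)},r)\ne Q_{X^{(c)}}^{(r)}}\le\prob{\sup_{t\ge L\delta}\frac{X(t)}t>rc}\le\frac{2m(L\delta)}{rL\sigma(\delta)}.
\]
By \eqref{eq:K}, the upper limit of the right-hand side is at most $2KL^{H-1}/r$, which tends to zero as $L\toi$. A bound of the same form holds for $B_H$. The claim now follows from Step 2, \eqref{eq:scale}, the continuous mapping theorem and \cite[Thm.\ 3.2]{Billingsley99}.
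\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{th:HT} and \ref{th:LT}}]
Under {\bf RV}$_{t_*}$, Proposition \ref{prop:joint} gives \eqref{eq:main}. The variable $Q_{B_H}^{(1)}(0)$ is finite and has unbounded support, so (ii) holds. Clearly (ii) implies (iii). Given \eqref{eq:main}, the statement about $b$ follows from the convergence of types theorem.

It remains to prove necessity. Suppose that $M(c)/b(c)\dto M$ as $c\to c_*$, where $M$ is non-degenerate. We show that either {\bf RV}$_{t_*}$ holds, or $c_*=0$ and {\bf B} holds.

\step{Step 1: Compactness.}
Let $h(z):=\inf\{u:\pp(M\le u)\ge\Phi(z)\}$. This function is finite, non-decreasing, left-continuous, and positive for large $z$. Let $\mathscr C$ be its set of continuity points. Then
\begin{equation}\label{eq:quant}
q(z,c)/b(c)\to h(z)\quad\text{as }c\to c_*,\qquad z\in\mathscr C.
\end{equation}
Given $r>0$, choose $z\in\mathscr C$ with $z\ge1/r$. By \eqref{eq:q}, $\sigma^*(rc)\le\sigma^*(c/z)\le q(z,c)/z$, so $\sigma^*(rc)=O(b(c))$. By Helly's theorem, every sequence tending to $c_*$ has a subsequence $(c_n)$ such that, with $b_n:=b(c_n)$,
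\begin{equation}\label{eq:psi}
\sigma^*(rc_n)/b_n\to\psi(r)\quad\text{for all }r>0.
\end{equation}
The limit $\psi$ is finite, non-negative, non-increasing and convex. In particular it is continuous. We fix such a subsequence.

\step{Step 2: $\psi$ is not identically zero.}
Suppose that $\psi\equiv0$, and put $\tau_n:=b_n/c_n$. For all $x,r>0$ we have $\bs(x\tau_n)\le\sigma^*(rc_n)+rxb_n$. Letting first $n\toi$ and then $r\to0$ shows that
\begin{equation}\label{eq:small}
\bs(x\tau_n)=o(b_n)\quad\text{for every }x>0.
\end{equation}
Since $0\le S(\tau_n)\le M(c_n)+b_n$, the variables $S(\tau_n)/b_n$ are tight. Their variances tend to zero by Proposition \ref{prop:tools}(b), so their means are bounded by a constant $K$. Now \eqref{eq:double} and \eqref{eq:small} give
\[
m(2^k\tau_n)\le(K+o(1))\,b_n\quad\text{for every fixed }k,
\]
with the same $K$ for all $k$. Let $M_{n,k}:=\sup_{0\le t\le2^k\tau_n}(X(t)-c_nt)$. By \eqref{eq:max},
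\[
\limsup_{n\toi}\pp(M(c_n)\ne M_{n,k})\le\limsup_{n\toi}\frac{2m(2^k\tau_n)}{2^kb_n}\le2^{1-k}K.
\]
For fixed $k$, the variables $M_{n,k}/b_n$ have bounded means and, by \eqref{eq:small}, variances tending to zero. Along a subsequence they converge in probability to a constant. Hence $M$ has an atom of mass at least $1-2^{1-k}K$. As $k$ is arbitrary, $M$ is constant, which is a contradiction.

\step{Step 3: Regular variation of $\sigma^*$.}
Fix $z_0\in\mathscr C$. For $s>1$ and $z>\max\{z_0,0\}$ put
\[
L(z,s):=z\,\psi(s/z),\qquad U(z,s):=h(z_0)+(z-z_0)\,\psi\left(\frac{s-1}{z-z_0}\right).
\]
Lemma \ref{lem:q}, \eqref{eq:quant} and \eqref{eq:psi} give
\begin{equation}\label{eq:sandwich}
L(z,s)\le\liminf_{n\toi}\frac{q(z,sc_n)}{b_n}\le\limsup_{n\toi}\frac{q(z,sc_n)}{b_n}\le U(z,s).
\end{equation}
Choose $r$ with $\psi(r)>0$, and let $y>0$. If $z$ is large and $z,yz\in\mathscr C$, then \eqref{eq:quant}, applied along the sequence $(rzc_n)_n$, shows that
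\[
\frac{q(yz,rzc_n)}{q(z,rzc_n)}\to\frac{h(yz)}{h(z)}\quad\text{as }n\toi.
\]
The unknown function $b$ has cancelled from this ratio. Thus \eqref{eq:sandwich} with $s=rz$ yields
\[
\frac{L(yz,rz)}{U(z,rz)}\le\frac{h(yz)}{h(z)}\le\frac{U(yz,rz)}{L(z,rz)}.
\]
By left-continuity this holds for all large $z$. As $z\toi$, both $L(yz,rz)/z$ and $U(yz,rz)/z$ tend to $y\psi(r/y)$, and likewise with $1$ in place of $y$. Therefore
\[
\lim_{z\toi}\frac{h(yz)}{h(z)}=\frac{y\,\psi(r/y)}{\psi(r)},\qquad y>0.
\]
As a function of $y$, the left-hand side is multiplicative and the right-hand side is finite and continuous. So both equal $y^{1+\beta}$ for some $\beta$, and $\beta\ge0$ because $\psi$ is non-increasing. It follows that $\psi(x)=\psi(1)x^{-\beta}$ for all $x>0$, with $\psi(1)>0$.

The number $\beta$ is determined by $h$, so it does not depend on the subsequence. We conclude that
\begin{equation}\label{eq:beta}
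h\in\rv_\infty(1+\beta),\qquad\sigma^*\in\rv_{c_*}(-\beta).
\end{equation}
Near $c_*$ the function $\sigma^*$ is finite, positive, non-increasing and continuous. Hence $\tau=\tau(c):=\sigma^*(c)/c$ is continuous there and tends to $t_*$. In particular, it takes every value near $t_*$.

\step{Step 4: The case $\beta>0$.}
Let $f_c(t):=\sigma(\tau t)/\sigma^*(c)$. For every $r>0$,
\begin{equation}\label{eq:leg}
\sup_{t\ge0}(f_c(t)-rt)=\frac{\sigma^*(rc)}{\sigma^*(c)}\to r^{-\beta}\quad\text{as }c\to c_*.
\end{equation}
Fix $t>0$ and define $r$ by $\beta r^{-\beta-1}=t$. Choose $t_c\ge0$ such that $f_c(t_c)-rt_c\to r^{-\beta}$. Applying \eqref{eq:leg} at another point $r'>0$, we get
\[
\limsup_{c\to c_*}\,(r-r')t_c\le(r')^{-\beta}-r^{-\beta}.
\]
Divide by $r-r'$, and let $r'\uparrow r$ and $r'\downarrow r$. This shows that $t_c\to t$, and so $f_c(t_c)\to r^{-\beta}+rt$. Next, by subadditivity of $\sigma$ and \eqref{eq:leg}, for every $R>0$,
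\[
|f_c(t)-f_c(t_c)|\le f_c(|t-t_c|)\le R^{-\beta}+R|t-t_c|+o(1).
\]
Since $\beta>0$ and $R$ is arbitrary, the left-hand side tends to zero. Thus
\[
f_c(t)\to r^{-\beta}+rt=(1+\beta)(t/\beta)^H,\qquad H:=\frac\beta{1+\beta}\in(0,1).
\]
Consequently $\sigma(\tau t)/\sigma(\tau)\to t^H$ as $\tau\to t_*$, which is {\bf RV}$_{t_*}$.

\step{Step 5: The case $\beta=0$.}
Now $\psi$ is a positive constant $\psi_0$. Let $\kappa\in[0,\infty]$ be a limit point of $b(2c_n)/b_n$. By \eqref{eq:quant} and \eqref{eq:sandwich} with $s=2$, for all large $z\in\mathscr C$,
\[
z\psi_0\le\kappa h(z)\le h(z_0)+(z-z_0)\psi_0.
\]
So $0<\kappa<\infty$, and $\psi_0/\kappa$ equals the limit $\theta$ of $h(z)/z$ as $z\toi$ in $\mathscr C$. This limit does not depend on the subsequence. Hence $\sigma^*(c)/b(2c)\to\theta\in(0,\infty)$. As $\sigma^*$ is slowly varying, we may rescale $M$ and assume that $b(c)=\sigma^*(c)=c\tau$. Then
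\[
M(sc)/b(c)\dto M\quad\text{for every }s>0.
\]
Since $M(c/2)\ge M(c)$ and both have the same limit law after division by $b(c)$, we have $(M(c/2)-M(c))/b(c)\to0$ in probability.

Fix $x>0$. We have
\[
\sup_{t\ge x\tau}(X(t)-ct)\le M(c/2)-xb(c)/2,
\]
and the right-hand side is less than $M(c)$ with probability tending to one. On that event $M(c)\le S(x\tau)$. On the other hand, $S(x\tau)\le M(\epsilon c)+\epsilon xb(c)$ for every $\epsilon>0$. It follows that
\[
S(x\tau)/b(c)\dto M.
\]
These variables have bounded variances, because $\bs(x\tau)\le\sigma^*(c)+cx\tau=(1+x)b(c)$. Being tight, they are bounded in $L^2$, so $m(x\tau)/b(c)\to\ee M\in(0,\infty)$. As $x$ is arbitrary, $m$ is slowly varying at $t_*$. Moreover, by Proposition \ref{prop:tools}(b) and Fatou's lemma,
\[
\liminf_{c\to c_*}\frac{\bs^2(\tau)}{m^2(\tau)}\ge\liminf_{c\to c_*}\frac{\Var S(\tau)}{m^2(\tau)}\ge\frac{\Var M}{(\ee M)^2}>0.
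\]
By Lemma \ref{lem:slow}, this is possible only if $t_*=\infty$ and $m$ is bounded. Then $\sup_{t\ge0}X(t)<\infty$ a.s., and {\bf B} follows by symmetry.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:exp}}]
If $\sigma\in\rv_{t_*}(1/2)$, then \eqref{eq:main} holds with $H=1/2$, and $Q_{B_{1/2}}^{(1)}(0)$ is exponential. Conversely, if $M$ is exponential, then $h(z)$ is a multiple of $-\log\Phi(-z)\sim z^2/2$. So $\beta=1$ in \eqref{eq:beta}, and Step 4 above gives $\sigma\in\rv_{t_*}(1/2)$.
\end{proof}

\begin{proof}[{\bf Proof of Propositions \ref{prop:momHT} and \ref{prop:momLT}}]
By \eqref{eq:main}, $Z^{(c)}\dto Z_H$. As $\theta$, respectively $p$, is arbitrary, convergence of the expectations follows once they are shown to be bounded for $c$ near $c_*$. We have
\[
Z^{(c)}\le Q_X^{(c)}(0)/\sigma(\delta)+2\sup_{0\le t\le T}|X^{(c)}(t)|.
\]
The last term has uniformly sub-Gaussian tails, by \eqref{eq:K} and Proposition \ref{prop:tools}(b). So it suffices to consider $M(c)/\sigma(\delta)\de q(\mathcal N,c)/\sigma(\delta)$, where $\mathcal N$ is standard normal. Below, $K,K_1,\ldots$ do not depend on $c$ or $w$.

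\step{Step 1: A quantile bound.}
Fix $\gamma\in(H,1)$. Potter's bound and $\bs\sim\sigma$ give $\sigma(\delta t)\le2\sigma(\delta)(1+t^\gamma)$ whenever $0\le\delta t\le t_0$. Here $t_0=\infty$ in heavy traffic, and $t_0$ is a small positive constant in light traffic. Put $R\equiv0$ in heavy traffic, and $R(r):=\sup_{s\ge t_0}(\sigma(s)-rs)^+$ in light traffic. For $w\ge1$,
\[
\sigma^*\left(\frac c{2w}\right)\le\sigma(\delta)\sup_{t\ge0}\left(2+2t^\gamma-\frac t{2w}\right)+R\left(\frac c{2w}\right).
\]
The supremum is at most $K_1w^{\gamma/(1-\gamma)}$. By Proposition \ref{prop:joint}, $q(0,c/2)=O(\sigma(\delta))$. So Lemma \ref{lem:q} yields
\begin{equation}\label{eq:qbound}
q(w,c)\le K_2\,\sigma(\delta)\,w^{1/(1-\gamma)}+wR\left(\frac c{2w}\right),\qquad w\ge1.
\end{equation}

\step{Step 2: Heavy traffic.}
Choose $\gamma$ such that $p<2(1-\gamma)$. By \eqref{eq:qbound}, $\ee\exp(\theta(M(c)/\sigma(\delta))^p)$ is at most $\ee\exp(\theta K_2^p(1+|\mathcal N|)^{p/(1-\gamma)})$, which is finite.

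\step{Step 3: Light traffic.}
Suppose that $\sigma(s)\le Ks/\sqrt{\log s}$ for $s\ge2$, and let $c_0:=\sup_{s\ge t_0}\sigma(s)/s<\infty$. Then $R(r)=0$ for $r\ge c_0$. Also $\sigma(s)\le rs$ for $s\ge2e^{K^2/r^2}$, so $R(r)\le2c_0e^{K^2/r^2}$ for all $r>0$. For large $c$, the last term of \eqref{eq:qbound} therefore contributes to the $p$th moment of $M(c)$ at most a constant times
\[
\int_{c/(2c_0)}^\infty w^pe^{4pK^2w^2/c^2}e^{-w^2/2}\,{\rm d}w=O\left(e^{-c^2/(16c_0^2)}\right).
\]
For large $c$ we have $c\delta=\sigma(\delta)\ge\delta^\gamma$, whence $\sigma(\delta)\ge c^{-\gamma/(1-\gamma)}$. The contribution is thus $o(\sigma^p(\delta))$, and $\ee(M(c)/\sigma(\delta))^p$ is bounded.

Finally, suppose that the growth condition fails. Then $t_n^2/\sigma^2(t_n)=o(\log t_n)$ for some sequence $t_n\toi$. For all $c,p>0$,
\[
\ee M(c)^p\ge(ct_n)^p\,\pp(X(t_n)>2ct_n)=t_n^{p-o(1)}\toi.\qedhere
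\]
\end{proof}

\end{document}
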